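# Exact first-order line and tricritical fluctuations of the open Dicke–Tavis–Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ two-level atoms coupled with unequal strengths to the two quadratures of a lossy cavity mode. Mean-field theory predicts two tricritical points and wide regions where normal and superradiant states coexist, but it cannot say which of these is the steady state. In the fast-cavity limit we solve for the steady state exactly at every $N$ and obtain an equal-area rule for the first-order line. Superradiance disappears at strong coupling for every fixed positive ratio of the couplings, and infinitesimal loss opens a normal wedge of finite angle around the Tavis–Cummings line. For the full model, at arbitrary positive frequencies and loss rate, we prove a limit theorem for the order parameter around the tricritical points. At these points the mean square of one cavity quadrature is exactly independent of $N$, while the photon number diverges as $N^{2/3}$ with an explicit amplitude.

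---

In equilibrium, a comparison of free energies decides between two locally stable phases. A driven system with losses usually offers no such quantity. Its mean-field equations give the stability limits of each phase, whereas the transition itself is set by rare quantum fluctuations. Atoms in optical cavities are a natural setting for this problem, since their master equation is simple and their superradiant transition can be observed in the emitted light [1,2].

Soriente, Donner, Chitra and Zilberberg [3] analyzed the model that interpolates between the Dicke and Tavis–Cummings limits (see also Ref. [4]). They found that photon loss splits its multicritical point into two tricritical points, opens a thin normal sliver between the superradiant phases, and creates coexistence regions. They identified the edges of the sliver as first-order lines, and reported finite fluctuations at the tricritical points from a linearized theory.

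Since then, hysteresis has been measured [5], the semiclassical bifurcations have been classified [6], and switching between the coexisting states has been computed numerically at finite $N$ [7,8]. Numerical instanton methods locate first-order lines in other collective spin models [9]. Lyu *et al.* [10] showed that the linearized fluctuations in fact diverge as a tricritical point is approached, so that linearization fails there. Rigorous work on open Dicke models covers mean-field dynamics and Gaussian fluctuations at finite times [11]. To our knowledge, neither an exact first-order line nor the steady-state law at the tricritical points has been obtained for this model.

Here, we obtain both. The first-order line follows from an exact finite-$N$ solution in the fast-cavity limit. The tricritical law is proved for the full model, with no elimination of the cavity and no semiclassical truncation. The derivations are given in the Supplemental Material (SM).

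We consider a collective spin of length $N/2$ and a cavity mode $a$, with ($\hbar=1$)

$$
H=\omega_c a^\dagger a+\omega_aS_z+\frac{2\lambda_x}{\sqrt N}S_x(a+a^\dagger)+\frac{2i\lambda_y}{\sqrt N}S_y(a-a^\dagger),\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\kappa\left(2a\rho a^\dagger-\{a^\dagger a,\rho\}\right).\tag{2}
$$

All five parameters are positive. The rotation $e^{i\pi(a^\dagger a+S_z)/2}$ exchanges the two couplings, so we take $\lambda_x>\lambda_y$. We write $\lambda=\sqrt{\lambda_x\lambda_y}$, $r=\lambda_x/\lambda_y$, $\lambda_c=\sqrt{\omega_a\omega_c}/2$ and $\omega_c-i\kappa=\Omega_0e^{-i\varphi}$, and define

$$
\epsilon=\frac{r-1}{r+1},\qquad \sigma=\frac{\omega_c}{2\kappa}\Big(r-\frac1r\Big),\qquad \Omega=\frac{\omega_c}{2}\Big(r+\frac1r\Big),\qquad R=\frac{4\lambda^2}{\omega_a\Omega_0}.\tag{3}
$$

Thus $\sigma$ labels a ray in the coupling plane, and $R$ is the position along it.

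The mean-field diagram of Ref. [3] is simple in these variables. The normal phase (NP) has $j\equiv-2\langle S_z\rangle/N=1$, and the sliver is $\sigma<1$. For $\sigma>1$, let

$$
R_\pm=\big(\Omega\pm\kappa\sqrt{\sigma^2-1}\big)/\Omega_0 .\tag{4}
$$

The superradiant phase (SP), with $j=R_-/R$, exists for all $R>R_-$. It coexists with a stable NP for all $R>R_+$. The tricritical point is $\sigma=R=1$.

We first make the cavity fast: we multiply $\omega_c$ and $\kappa$ by $K^2$ and both couplings by $K$, and send $K\to\infty$. This leaves $\epsilon,\sigma,R,\varphi$, and hence the diagram just described, unchanged. At every $N$, the atomic steady state converges to that of (SM I)

$$
\dot\rho=-i(\mathcal H\rho-\rho\mathcal H^\dagger)+2\kappa_N\,\ell\rho\ell^\dagger,\qquad 
\mathcal H=\omega_a\Big[S_z-\frac{\ell^\dagger\ell}{N\zeta(1-\epsilon^2)}\Big].\tag{5}
$$

Here $\ell=S_-+\epsilon S_+$, $\zeta=e^{-i\varphi}/R$ and $\kappa_N=\kappa(\lambda_x+\lambda_y)^2/(N\Omega_0^2)$. The photon flux $2\kappa\langle a^\dagger a\rangle$ converges to $\mathcal I=2\kappa_N\langle\ell^\dagger\ell\rangle$.

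Without the term $\omega_aS_z$, the steady state of Eq. (5) is the known one of atoms in a squeezed vacuum [12,13]. That term is essential for the transitions considered here. We include it using the coherent-absorber method [14,15], which has located first-order transitions in other models [16]. Represent the spin by Schwinger bosons with creation operators $z_\uparrow,z_\downarrow$, add a primed copy, and set

$$
s=z_\uparrow z'_\downarrow-z_\downarrow z'_\uparrow,\qquad t=\epsilon^{-1/2}z_\downarrow z'_\downarrow-\epsilon^{1/2}z_\uparrow z'_\uparrow .
$$

Our first result is that, for every $N$, the unique steady state of Eq. (5) is (SM II)

$$
\rho\propto\mathrm{Tr}'|\Psi\rangle\langle\Psi|,\qquad |\Psi\rangle=s^NC_N^{\nu}(t/s)|0\rangle,\qquad \nu=\tfrac12(1-N-N\zeta),\tag{6}
$$

where $C_N^\nu$ is a Gegenbauer polynomial.

The total spin $J$ of the two copies acts as an order parameter. Its distribution is explicit and obeys $p_J/p_N=\exp[-N\Phi(J/N)+O(\ln N)]$, with the nonequilibrium potential (SM III)

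$$
\Phi(j)=\frac1R\int_{Rj}^{R}I(w)\,dw,\qquad I(w)=\ln\left|\frac{w-e^{i\varphi}}{\epsilon\,(w+e^{i\varphi})}\right| .\tag{7}
$$

If $j$ is the unique minimizer of $\Phi$ on $[0,1]$, then as $N\to\infty$

$$
\frac{\langle S_z\rangle}{N}\to-\frac j2,\qquad \frac{\mathcal I}{N}\to\frac{\kappa\omega_a}{2\omega_c}\,\frac{1-j^2}{j}.\tag{8}
$$

The zeros of $I$ are $R_\pm$, so $\Phi$ reproduces the mean-field solutions and also ranks them. For $\sigma\le1$ the steady state is normal. For $\sigma>1$, the equal-area rule

$$
\int_{R_-}^{R_*}\ln\left|\frac{w-e^{i\varphi}}{\epsilon\,(w+e^{i\varphi})}\right|dw=0\tag{9}
$$

has exactly one root $R_*>R_+$. *The steady state is superradiant for $R_-<R<R_*$, and normal for $R\le R_-$ and for $R>R_*$.* At $R_*$, the polarization $j$ jumps from $R_-/R_*$ to $1$.

This changes the phase diagram in three ways.

(i) The first-order line lies strictly inside the coexistence region. Beyond the tricritical point, the steady state is normal on both sides of the edge of the sliver.

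(ii) The NP is re-entrant along every ray with $\sigma>1$. For $\lambda_x\to\infty$ the first-order line follows

$$
\lambda_y\simeq\lambda_c\sqrt{\ln(\lambda_x/\lambda_c)} .\tag{10}
$$

Superradiance is therefore confined to two slowly widening strips along the axes.

(iii) For $\kappa/\omega_c\to0^+$ the sliver closes, but the normal region does not. The first-order line then leaves the multicritical point with slope

$$
\frac{\lambda_y-\lambda_c}{\lambda_x-\lambda_c}\to\frac{h_*-1}{h_*+1}\approx0.56,\qquad h_*(\ln h_*-1)=1 .\tag{11}
$$

Together with its mirror image, it bounds a normal wedge with an opening angle of about $31^\circ$.

We now return to the full model, Eqs. (1) and (2), at fixed $\omega_a,\omega_c,\kappa$. With $a=\sqrt N(q+ip)$, define Hermitian operators $x,y,\xi,\eta$ by

$$
x+iy=e^{-i\pi/4}\big(\sqrt r\,q+ip/\sqrt r\big),\qquad \xi+i\eta=e^{-i\pi/4}S_-/N .\tag{12}
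$$

Every steady state satisfies the exact sum rule (SM IV)

$$
(1-\sigma)\langle x^2\rangle+(1+\sigma)\langle y^2\rangle=\frac{\Omega}{2N\omega_c}.\tag{13}
$$

Inside the sliver, this bounds the photon number uniformly in $N$. On its edge, which contains the tricritical point, the quadrature $\sqrt N\,y$ has mean square $\Omega_0/4\omega_c$ for every $N$.

The conjugate quadrature is critical. Let the couplings approach the tricritical point so that

$$
N^{1/3}\,\frac{1-R}{2}\to u,\qquad N^{2/3}\,\frac{\kappa^2(\sigma-1)}{2\Omega_0^2}\to v,\tag{14}
$$

for any real $u,v$. Our second result is that, *for any sequence of steady states, the distribution of $\vartheta=N^{1/6}\xi$ converges to the density proportional to $e^{-V(\vartheta)}$*, where (SM V–VII)

$$
V(\vartheta)=A\left[(\vartheta^2+u)^3-3v\vartheta^2\right],\qquad A=\frac{4\omega_c(\omega_a+\Omega_0)}{3\kappa^2}.\tag{15}
$$

The photon number has the scaling limit

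$$
\frac{\langle a^\dagger a\rangle}{N^{2/3}}\to\frac{\omega_a}{\omega_c}\,\frac{\int\vartheta^2e^{-V}d\vartheta}{\int e^{-V}d\vartheta}.\tag{16}
$$

At the tricritical point itself this gives

$$
\langle a^\dagger a\rangle\simeq\frac{\sqrt\pi}{\Gamma(1/6)}\,\frac{\omega_a}{\omega_c}\left[\frac{3\kappa^2}{4\omega_c\big(\omega_a+\sqrt{\omega_c^2+\kappa^2}\big)}\right]^{1/3}N^{2/3}.\tag{17}
$$

Since $V$ is even, this divergence is a pure fluctuation. The finite tricritical fluctuations reported in Ref. [3] thus hold for one quadrature, but not for the photon number. The exponent $2/3$ is the one expected of a sextic potential, as in semiclassical treatments of single-mode models [17] and in classical mean-field limit theorems [18]. Equations (15)–(17) establish it for the quantum steady state and supply the whole scaling function.

The minima of $V$ give a continuous transition at $v=u^2$ for $u>0$, and a discontinuous one at $v=u^2/4$ for $u<0$. In the scaling region of the full model, the first-order line therefore lies one quarter of the way from the edge of the sliver ($v=0$) to the stability limit of the NP ($v=u^2$).

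The two results are derived independently, and they agree where they overlap. At the tricritical point, Eq. (7) gives $\Phi\simeq\cos\varphi\,(1-j)^3/(6\sin^2\varphi)$. With $1-j\simeq2\xi^2$, this reproduces the fast-cavity value $A=4\omega_c\Omega_0/3\kappa^2$.

To summarize, the fast-cavity model is exactly solvable, and its steady state is normal in most of the mean-field coexistence region. The tricritical points of the full model have a sextic fluctuation law with one quadrature pinned by a sum rule. Equations (7)–(11) take $K\to\infty$ before $N\to\infty$, and the limits in Eqs. (10) and (11) last. We have not shown that these limits commute, and on the Dicke axis $\lambda_y=0$, which we exclude, corrections to Eq. (5) are known to matter [19]. The first-order line for a slow cavity far from the tricritical points remains open. The re-entrance could be tested in setups with tunable couplings [5], at atom numbers small enough for switching to be observed.

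---

# Supplemental Material

A dot on an operator denotes the action of the adjoint Lindblad generator, so $\langle\dot O\rangle=0$ in a steady state. For Eq. (2), the product rule is

$$
(O_1O_2)^{\displaystyle\cdot}=\dot O_1O_2+O_1\dot O_2+2\kappa[a^\dagger,O_1][O_2,a].\tag{S1}
$$

The spin is bounded and couples linearly to the field. Hence $W=(1+a^\dagger a)^m$ obeys $\dot W\le C_{m,N}-\kappa W$ for each integer $m\geq1$. Steady states therefore exist and have finite photon moments of all orders. We do not need their uniqueness in the full model.

## I. Fast-cavity limit

Fix $N$. The coupling in Eq. (1) is $a^\dagger\Lambda+\Lambda^\dagger a$, with $\Lambda=(\lambda_x+\lambda_y)\ell/\sqrt N=O(K)$. Stationarity of $a^\dagger a$ gives

$$
\kappa\langle a^\dagger a\rangle=-\mathrm{Im}\langle\Lambda^\dagger a\rangle,\tag{I.1}
$$

so $\langle a^\dagger a\rangle=O(K^{-2})$ by the Cauchy–Schwarz inequality. For a fixed spin operator $B$,

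$$
\dot B=i\omega_a[S_z,B]+ia^\dagger[\Lambda,B]+i[\Lambda^\dagger,B]a .\tag{I.2}
$$

It follows that $\langle\dot Ba\rangle=O(1)$, the largest term being of order $K\langle aa^\dagger\rangle^{1/2}\langle a^\dagger a\rangle^{1/2}$. Since $\dot a=-i(\omega_c-i\kappa)a-i\Lambda$, stationarity of $Ba$ yields

$$
\langle Ba\rangle=-\frac{\langle B\Lambda\rangle}{\omega_c-i\kappa}+O(K^{-2}).\tag{I.3}
$$

Insert this relation and its conjugate into $\langle\dot B\rangle=0$. The result is the stationarity condition of Eq. (5), up to $O(1/K)$. Every limit point of the reduced atomic state is thus a steady state of Eq. (5), which is unique by Sec. II. Equations (I.1) and (I.3) give the limit of the flux.

## II. Exact steady state

We identify states with polynomials of degree $N$ in $(z_\uparrow,z_\downarrow)$ and of degree $N$ in $(z'_\uparrow,z'_\downarrow)$. Then $S_+=z_\uparrow\partial_{z_\downarrow}$, and the adjoint of each variable is its derivative.

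*Stationarity.* Suppose that

$$
(\ell+\ell')\Psi=0,\qquad(\mathcal H-\mathcal H')\Psi=0 .\tag{II.1}
$$

For $\rho=\mathrm{Tr}'|\Psi\rangle\langle\Psi|$, each operator in Eq. (5) can then be moved to the copy, where the partial trace is cyclic:

$$
\dot\rho=\mathrm{Tr}'\Big[\big(-i\mathcal H'+i\mathcal H'^\dagger+2\kappa_N\ell'^\dagger\ell'\big)|\Psi\rangle\langle\Psi|\Big].
$$

This vanishes because $\mathcal H-\mathcal H^\dagger=-2i\kappa_N\ell^\dagger\ell$.

To solve Eq. (II.1), let $d=z_\uparrow z'_\downarrow+z_\downarrow z'_\uparrow$. On polynomials in $s$ and $t$, the chain rule gives

$$
\ell=-\ell'=\sqrt\epsilon\,(t\partial_s+s\partial_t),\qquad S_z-S_z'=d\,\partial_s,\qquad \ell^\dagger+\ell'^\dagger=\frac{1-\epsilon^2}{\sqrt\epsilon}\,d\,\partial_t .\tag{II.2}
$$

The first condition in Eq. (II.1) therefore holds for any such polynomial. It implies $(\ell^\dagger\ell-\ell'^\dagger\ell')\Psi=(\ell^\dagger+\ell'^\dagger)\ell\Psi$, so the second condition becomes

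$$
N\zeta\,\partial_s\Psi=\partial_t(t\partial_s+s\partial_t)\Psi .
$$

For $\Psi=s^NF(\tau)$ with $\tau=t/s$, this reads

$$
(1-\tau^2)F''+(N+N\zeta-2)\tau F'+N(1-N\zeta)F=0 .\tag{II.3}
$$

This is Gegenbauer's equation of degree $N$ with $2\nu=1-N-N\zeta$. Its solution $C_N^\nu$ is nonzero because $\nu$ is not real.

*Uniqueness.* Let $\rho$ be stationary and $\rho\psi=0$. Then $\langle\psi|\dot\rho|\psi\rangle=0$ gives $\rho\ell^\dagger\psi=0$, and $\dot\rho\psi=0$ gives $\rho\mathcal H^\dagger\psi=0$. The support of $\rho$ is thus invariant under $\ell$ and $\mathcal H$.

The operators $\tilde S_\pm=\epsilon^{\pm1/2}S_\pm$ and $S_z$ obey the spin algebra, and $\ell=2\sqrt\epsilon\,\tilde S_x$ has simple spectrum. Hence the support is spanned by eigenvectors $|m\rangle$ of $\tilde S_x$. In this basis the off-diagonal part of $\mathcal H/\omega_a$ is $S_z-2i\tilde S_y\tilde S_x/(N\zeta)$. Its elements from $m$ to the neighboring values are those of $S_z$ multiplied by $1\pm2m/(N\zeta)$, and none vanishes since $\zeta$ is not real.

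Every steady state therefore has full rank. The line through two distinct steady states would contain one of lower rank, so the steady state is unique.

*Distribution of the total spin.* For the two copies, $ss^\dagger=N(N+1)-\mathbf J^2$. On polynomials in $s,t$ one finds $s^\dagger=2\partial_s+s\partial_s^2+2t\partial_s\partial_t+s\partial_t^2$. Legendre's equation then gives

$$
s^\dagger\,s^NP_J(\tau)=(N-J)(N+J+1)\,s^{N-1}P_J(\tau).\tag{II.4}
$$

So $s^NP_J(\tau)$ has total spin $J$, and its norm follows recursively from that of $s^JP_J(\tau)$.

The latter state has maximal spin. On such states, the substitution $z'=z$ commutes with rotations and, by Schur's lemma, multiplies all squared norms by one constant. The state $(z_\downarrow z_\downarrow')^J$ shows that this constant is $\binom{2J}{J}$. The image of $s^JP_J(\tau)$ is $2^{-J}\binom{2J}{J}(\epsilon^{-1/2}z_\downarrow^2-\epsilon^{1/2}z_\uparrow^2)^J$. Expanding it and using Eq. (II.4), we obtain

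$$
\|s^NP_J(\tau)\|^2=\frac{(N-J)!\,(N+J+1)!}{2J+1}\,\mathcal P_J,\qquad 
\mathcal P_J=\sum_{m=0}^J\gamma_m\gamma_{J-m}\,\epsilon^{2m-J}.\tag{II.5}
$$

Here $\gamma_m=4^{-m}\binom{2m}{m}$, and the $m$th term is the contribution of $J_z=2m-J$.

We now use Gegenbauer's connection formula [20],

$$
C_N^\nu=\sum_{m=0}^{\lfloor N/2\rfloor}(2J+1)\frac{(\nu)_{N-m}(\nu-\frac12)_m}{(\frac32)_{N-m}\,m!}\,P_J,\qquad J=N-2m .\tag{II.6}
$$

It shows that $J=N,N-2,\dots$ occurs with probability $p_J\propto(2J+1)\mathcal P_Jb_J$, where

$$
\frac{b_{J-2}}{b_J}=\frac{(N+1)^2-J^2}{(N+1)^2-(J-1)^2}\left|\frac{J+N\zeta}{J-1-N\zeta}\right|^2 .\tag{II.7}
$$

*Observables.* The state $\Psi$ is even in $s$, hence symmetric under exchange of the copies. Thus $\langle S_z\rangle=\langle J_z\rangle/2$, and

$$
\langle S_z\rangle=\frac12\sum_Jp_J\,\epsilon\,\partial_\epsilon\ln\mathcal P_J .\tag{II.8}
$$

The identity $(1-\tau^2)\partial_\tau C_N^\nu+N\tau C_N^\nu=(N+2\nu-1)C^\nu_{N-1}$ [20] gives $\ell\Psi=-\sqrt\epsilon\,N\zeta\,s^NC_{N-1}^\nu(\tau)$. Applying Eqs. (II.5) and (II.6) to this state, we find

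$$
\frac{\langle\ell^\dagger\ell\rangle}{N^2}=\epsilon|\zeta|^2\sum_{J\ge1}p_J\,\frac{(2J-1)\mathcal P_{J-1}}{(2J+1)\mathcal P_J}\,\frac{(N+1)^2-J^2}{|J-1-N\zeta|^2}.\tag{II.9}
$$

## III. Large-$N$ limit and the first-order line

Fix $\epsilon$ and $\zeta$. Since $\gamma_m\gamma_{J-m}\le\gamma_J$, dominated convergence gives $\epsilon^J\mathcal P_J/\gamma_J\to(1-\epsilon^2)^{-1/2}$, where $\gamma_J\simeq(\pi J)^{-1/2}$. In particular $\mathcal P_{J-1}/\mathcal P_J\to\epsilon$. The same bound gives $\epsilon\,\partial_\epsilon\ln\mathcal P_J=-J+O(1)$.

Iterate Eq. (II.7) downward from $N$. The first factors are less than one, and their product over all $J=1,\dots,N$ telescopes to $(2N+1)/(N+1)^2$. They therefore contribute $O(\ln N)$ to $\ln b_J$. The second factors give a Riemann sum of a smooth function, because $\zeta$ is not real. Uniformly in $J$,

$$
\ln\frac{p_J}{p_N}=-N\int_{J/N}^1\ln\left|\frac{j-\zeta}{\epsilon(j+\zeta)}\right|dj+O(\ln N),
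$$

which is Eq. (7). Hence $J/N$ concentrates on the minimizers of $\Phi$.

The sign of $I$ follows from

$$
|w-e^{i\varphi}|^2-\epsilon^2|w+e^{i\varphi}|^2=(1-\epsilon^2)\big(w^2-2w\,\Omega/\Omega_0+1\big),\tag{III.1}
$$

together with $\Omega^2-\Omega_0^2=\kappa^2(\sigma^2-1)$. For $\sigma\le1$, $I$ is positive except at one point at most, and the minimizer is $j=1$.

For $\sigma>1$, $I$ is negative exactly on $(R_-,R_+)$ and tends to $\ln(1/\epsilon)>0$. So Eq. (9) has a unique root $R_*>R_+$. Since $\Phi'(j)=-I(Rj)$, the only candidate minimizers are $j=1$, where $\Phi=0$, and $j=R_-/R$ if $R>R_-$. The second has $\Phi<0$ exactly when $R<R_*$.

The limit of $\langle S_z\rangle/N$ now follows from Eq. (II.8). In Eq. (II.9) the factors multiplying $p_J$ are uniformly bounded, so the right side tends to $\epsilon^2|\zeta|^2(1-j^2)/|j-\zeta|^2$. At $j=R_-/R$, Eq. (III.1) gives $|j-\zeta|^2=2\epsilon^2|\zeta|^2R_-(\Omega+\omega_c)/\Omega_0$. With $(\lambda_x+\lambda_y)^2=2\lambda^2(\Omega+\omega_c)/\omega_c$, this proves Eq. (8).

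For $r\to\infty$ at fixed $\varphi$, we have $R_-\to0$, $R_*>R_+\to\infty$ and $\ln(1/\epsilon)\simeq2/r$. Equation (9) becomes $R_*\ln(1/\epsilon)=2\cos\varphi\,\ln R_*+O(1)$. Since $R=\cos\varphi\;\lambda_x\lambda_y/\lambda_c^2$, this means $\lambda_y^2/\lambda_c^2\simeq\ln(\lambda_x\lambda_y/\lambda_c^2)$, which implies Eq. (10).

For $\varphi\to0$ at fixed $\epsilon$, we have $R_\pm\to r^{\pm1}$, and $I$ converges locally in $L^1$. Thus $R_*$ tends to the root of Eq. (9) with $\varphi=0$. Next set $w=1+2\epsilon h$ and let $\epsilon\to0$. The rule becomes $\int_{-1}^{h_*}\ln|h|\,dh=0$, that is, $h_*(\ln h_*-1)=1$ and $h_*\approx3.59$. Finally,

$$
\lambda_{x,y}^2/\lambda_c^2=R_*r^{\pm1}=1+2\epsilon(h_*\pm1)+o(\epsilon),
$$

which gives Eq. (11).

## IV. Equations of motion and the sum rule

From here on we treat the full model. Let $Z=S_z/N$ and $e_0=\kappa(\sigma-1)$. The variables of Eq. (12) obey the exact operator equations

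$$
\begin{aligned}
\dot x&=e_0x+\Omega y+2\lambda\eta, &\quad \dot y&=-\kappa(1+\sigma)y-\Omega x-2\lambda\xi,\\
\dot\xi&=\omega_a\eta-4\lambda Zy, & \dot\eta&=-\omega_a\xi+4\lambda Zx,\\
\dot Z&=4\lambda(\xi y-\eta x).
\end{aligned}\tag{IV.1}
$$

Also $|[x,a]|^2=|[y,a]|^2=\Omega/(4N\omega_c)$. By Eq. (S1),

$$
(Z+x^2+y^2)^{\displaystyle\cdot}=-2\kappa\left[(1-\sigma)x^2+(1+\sigma)y^2\right]+\frac{\kappa\Omega}{N\omega_c},
$$

which proves Eq. (13).

We will also need exponentials of real linear combinations $B$ of $x,y,\xi,\eta$. Since $[B,a]$ is a number,

$$
(e^{iB})^{\displaystyle\cdot}=i\int_0^1e^{i\tau B}\dot B\,e^{i(1-\tau)B}\,d\tau-\kappa|[B,a]|^2e^{iB}.\tag{IV.2}
$$

## V. Fluctuation bounds near the tricritical point

Assume Eq. (14) and set $\delta=N^{-1/6}$. We now write $\|O\|=\langle O^\dagger O\rangle^{1/2}$, so that $|\langle O_1O_2\rangle|\le\|O_1^\dagger\|\,\|O_2\|$. The symbol $\lesssim$ hides constants independent of $N$, for large $N$. Fixed polynomials in $\xi,\eta,Z$ are uniformly bounded. They commute with $x$ and $y$, and with one another up to $O(\delta^6)$ in operator norm.

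Define

$$
n=Z+\tfrac12,\qquad \Delta=\Omega+\frac{8\lambda^2}{\omega_a}Z=\Delta_0+2R\Omega_0n,\qquad f=\Omega x+2\lambda\xi,\qquad g=\Delta\xi .
$$

By Eq. (14), $\Delta_0/\delta^2\to2\Omega_0u$ and $e_0/\delta^4\to2\Omega_0^2v/\kappa$. Equation (IV.1) gives the chain

$$
\begin{aligned}
\dot y&=-f-\kappa(1+\sigma)y,\\
\dot f&=2\lambda(\Omega+\omega_a)\eta+(\Omega^2-8\lambda^2Z)y+\Omega e_0x,\\
\dot\eta&=(-\omega_ag+4\lambda Zf)/\Omega .
\end{aligned}\tag{V.1}
$$

The sum rule controls only $y$. We pass this control down the chain by means of mixed products, as in hypocoercivity arguments [21].

Let $m_0=\|y\|+\delta^3$, $m_1=\|f\|$, $m_2=\|\eta\|$, $m_3=\|g\|$ and $M=\sum_im_i$. Substitute $x=(f-2\lambda\xi)/\Omega$ in $\dot Z$ and in $\dot g=\dot\Delta\xi+\Delta\dot\xi$. Up to $O(\delta^6)$, each term is then a bounded operator times $y$, $f$ or $\eta$. Together with Eq. (V.1), this gives $\|\dot f\|,\|\dot\eta\|,\|\dot g\|,\|\dot Z\|\lesssim M$.

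Now use stationarity of $yf$, $f\eta$ and $\eta g$. In each case the last term of Eq. (S1) is $O(\delta^6)$. The first term on each right side of Eq. (V.1) produces a multiple of $m_i^2$, and the Cauchy–Schwarz inequality bounds the rest:

$$
m_i^2\lesssim(m_0+\dots+m_{i-1})\,M,\qquad i=1,2,3 .
$$

By induction, $m_i/M\lesssim(m_0/M)^{1/2^i}$. The four ratios sum to one, so $M\lesssim m_0$.

The sum rule gives $\|y\|^2\lesssim\delta^6+\delta^4(\|\xi\|^2+M^2)$. Therefore $M\lesssim\delta^3+\delta^2\|\xi\|$. The same bound holds for $\|n\xi\|$, because $2R\Omega_0n\xi=g-\Delta_0\xi$. The fixed spin length reads

$$
\xi^2+\eta^2=n(1-n)+1/(2N).\tag{V.2}
$$

Multiplying by $\xi$ and using Jensen's inequality, we get

$$
\|\xi\|^3\le\|\xi^3\|\lesssim\|n\xi\|+\|\eta\|+\delta^6\lesssim\delta^3+\delta^2\|\xi\| .
$$

Hence $\|\xi\|\lesssim\delta$. Collecting these bounds and using Eq. (V.2) once more,

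$$
\begin{gathered}
\|x\|,\ \|\xi\|\lesssim\delta,\qquad \|y\|,\ \|f\|,\ \|\eta\|,\ \|\xi^3\|,\ \|n\xi\|,\ \|nx\|\lesssim\delta^3,\\
\|n(1-n)-\xi^2\|,\ \ \|n^2(1-n)\|,\ \ \|(n^2)^{\displaystyle\cdot}\|\lesssim\delta^3 .
\end{gathered}\tag{V.3}
$$

The next two sections use the following *shift rule*. If the coefficients of $B$ are $O(N\delta^p)$, then conjugation by $e^{i\tau B}$, with $|\tau|\le1$, displaces $x$ and $y$ by numbers $O(\delta^p)$. It also rotates the spin, and so changes a spin polynomial by $O(\delta^p)$ in operator norm.

## VI. Instability of the inverted state

The bounds (V.3) still allow weight near $n=1$. We exclude this by showing that $\langle n^2\rangle\to0$.

With $\mathbf X=(x,y,\xi,\eta)^T$, Eq. (IV.1) reads

$$
\dot{\mathbf X}=[\mathsf M+O(\delta^2)]\mathbf X+4\lambda(1-n)\begin{pmatrix}0\\0\\y\\-x\end{pmatrix},\qquad
\mathsf M=\begin{pmatrix}0&\Omega_0&0&2\lambda_0\\-\Omega_0&-2\kappa&-2\lambda_0&0\\0&-2\lambda_0&0&\omega_a\\2\lambda_0&0&-\omega_a&0\end{pmatrix},
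$$

where $2\lambda_0=\sqrt{\omega_a\Omega_0}$. The characteristic polynomial of $\mathsf M$ has coefficients

$$
a_3=2\kappa,\quad a_2=(\omega_a-\Omega_0)^2,\quad a_1=2\kappa\omega_a(\omega_a-\Omega_0),\quad a_0=4\omega_a^2\Omega_0^2 .
$$

Its Hurwitz determinant is

$$
a_1a_2a_3-a_1^2-a_0a_3^2=-4\kappa^2\omega_a\Omega_0(\omega_a+\Omega_0)^2<0,
$$

so $\mathsf M$ has an eigenvalue with positive real part. There is thus a nonzero real row vector $\mathbf k(\theta)=\mathbf k(0)e^{\theta\mathsf M}$ that decays exponentially as $\theta\to-\infty$. Its two cavity components cannot both vanish identically, since the first two columns of $\mathsf M$ would then force $\mathbf k=0$.

Let $B(\theta)=\sqrt N\,\mathbf k(\theta)\mathbf X$ and $D(\theta)=\lim_N\kappa|[B(\theta),a]|^2$. By the above, $0<\int_{-\infty}^0D\,d\theta<\infty$. Define $\phi(\theta)=\langle n^2e^{iB(\theta)}\rangle$ and apply stationarity to $n^2e^{iB}$. In Eq. (IV.2), the term $\mathsf M\mathbf X$ produces exactly $d\phi/d\theta$. By the shift rule with $p=3$, the other contributions are small on bounded intervals of $\theta$:

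- The term $\langle(n^2)^{\displaystyle\cdot}e^{iB}\rangle$ is $O(\delta^3)$.
- The correction to $\mathsf M$ contributes $\lesssim\delta^{-1}(\max_i\|X_in^2\|+\delta^3)\lesssim\delta^2$, on moving $X_i$ to the left.
- The nonlinear term contributes $\lesssim\delta^{-3}(\|n^2(1-n)\|+\delta^3)(\|x\|+\|y\|+\delta^3)\lesssim\delta$, on moving $1-n$ to the left and $x,y$ to the right.

Hence $d\phi/d\theta=D\phi+O(\delta)$.

At one end, $|\phi(\theta)-\langle n^2\rangle|\le\|B(\theta)n^2\|\le C|\mathbf k(\theta)|$, with $C$ independent of $N$ and $\theta$. At the other, $n^2e^{iB}=ne^{iB}n+O(\delta^3)$ gives $|\phi(0)|\le\langle n^2\rangle+O(\delta^3)$. Any limit point $P$ of $\langle n^2\rangle$ therefore satisfies

$$
P\ge\big(P-C|\mathbf k(\theta)|\big)\exp\int_\theta^0D\,d\theta'\qquad(\theta<0).
$$

Letting $\theta\to-\infty$ forces $P=0$.

## VII. Tricritical distribution

By Eq. (V.3), $\langle\vartheta^6\rangle$ is bounded. Take any subsequence along which the distribution of $\vartheta=\xi/\delta$ converges, and call the limit $\mu$. Introduce

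$$
\Theta=\xi-\frac{\beta}{\Omega}f,\qquad T=y-\frac{2\lambda}{\omega_a}\eta,\qquad\beta=\frac{\omega_a\Omega}{2\lambda(\Omega+\omega_a)} .
$$

These operators obey exactly

$$
\dot\Theta=-\beta(e_0x+\Delta y),\qquad\dot T=-\kappa(1+\sigma)y-\Delta x .\tag{VII.1}
$$

For fixed real $k$, let $U=e^{ik\Theta/\delta}$, to which the shift rule applies with $p=5$. Let $\chi=1-n^2$ and $G_0(\vartheta)=2\Omega_0(u+\vartheta^2)$. We use four replacements:

$$
\begin{gathered}
\|\chi-1\|\to0,\qquad\|\delta^{-2}\chi\Delta-G_0(\vartheta)\|\to0,\\
\|x/\delta+2\lambda_0\vartheta/\Omega_0\|\to0,\qquad\|(1+\vartheta^2)(U-e^{ik\vartheta})\|\to0 .
\end{gathered}\tag{VII.2}
$$

The first is Sec. VI. The second follows from the first, from $\chi n=n(1-n)+n^2(1-n)$ and from Eq. (V.3). The third follows from $\|f\|\lesssim\delta^3$. So does the fourth, by Hölder's inequality for the commuting operators $\xi$ and $f$.

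*The damped quadrature.* Apply stationarity to $(\chi U)T$. The last term of Eq. (S1) is $O(\delta^5)$, and $\langle\dot\chi UT\rangle=O(\delta^6)$. In $\langle\chi\dot UT\rangle$, use Eqs. (IV.2) and (VII.1) and move $x,y$ to the far left. This bounds it by a constant times $\delta^{-1}\delta^3\|T\|\lesssim\delta^5$. Therefore

$$
\kappa(1+\sigma)\langle\chi Uy\rangle=-\langle\chi\Delta\,Ux\rangle+O(\delta^5).
$$

With Eq. (VII.2), this proves

$$
\delta^{-3}\langle G(\vartheta)\,y\rangle\to\frac{\lambda_0}{\kappa\Omega_0}\int G(\vartheta)\,\vartheta\,G_0(\vartheta)\,d\mu\tag{VII.3}
$$

for $G=e^{ik\vartheta}$.

Now let $G$ be continuous with at most quadratic growth. By the bounds on $\|y\|$ and $\langle\vartheta^6\rangle$, both the right side of Eq. (VII.3) and the limit superior of the modulus of its left side are at most a constant times $\|G\|_{L^2(\mu)}$. Trigonometric polynomials are dense in $L^2(\mu)$, so Eq. (VII.3) holds for all such $G$.

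*The slow mode.* Apply stationarity to $\chi U$. Up to commutators of size $O(\delta^6)$, we have $\dot\chi=-8\lambda(n\xi\,y-nx\,\eta)$. Moving $y$ and $\eta$ to the right of $U$ and using Eq. (V.3) gives $\langle\dot\chi U\rangle=O(\delta^6)$. Equation (IV.2) and the shift rule, with $\|\chi\Delta\|\lesssim\delta^2$, then yield

$$
\frac{ik\beta}{\delta}\Big[e_0\langle\chi Ux\rangle+\langle\chi\Delta\,Uy\rangle\Big]+k^2\delta^4\,\frac{\kappa\beta^2\Omega}{4\omega_c}\langle\chi U\rangle=O(\delta^6).
$$

Divide by $\delta^4$, and use Eq. (VII.2) and Eq. (VII.3) with $G=G_0e^{ik\vartheta}$. Since $\lambda/\beta\to(\omega_a+\Omega_0)/2$, we obtain for $k\ne0$

$$
\int e^{ik\vartheta}\big[ik-V'(\vartheta)\big]d\mu=0,\qquad V'(\vartheta)=\frac{8\omega_c(\omega_a+\Omega_0)}{\kappa^2}\,\vartheta\big[(\vartheta^2+u)^2-v\big].\tag{VII.4}
$$

The sixth moment of $\mu$ is finite, so this identity extends to $k=0$ by continuity. It is the Fourier transform of the distributional equation $\mu'+V'\mu=0$, whose only normalized solution is $d\mu\propto e^{-V}d\vartheta$. The limit does not depend on the subsequence, which proves Eq. (15).

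Finally,

$$
a^\dagger a+\frac12=\frac N2\left[\frac{(x-y)^2}{r}+r(x+y)^2\right].
$$

By Eq. (V.3), $\langle a^\dagger a\rangle=N[\Omega\langle x^2\rangle/\omega_c+O(\delta^4)]$. The third relation in Eq. (VII.2) and the bounded sixth moment give Eq. (16). For $u=v=0$, the ratio of integrals there equals $A^{-1/3}\sqrt\pi/\Gamma(1/6)$, which is Eq. (17).
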